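\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\tVV}{\widetilde{\mathbb{V}}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
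\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\vp}{\varphi}
\newcommand{\nIH}{\overline{IH}}
\newcommand{\nIE}{\overline{IE}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\PH}{ParHom}
\DeclareMathOperator{\SPH}{SParHom}
\DeclareMathOperator{\PE}{ParEnd}
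\DeclareMathOperator{\SPE}{SParEnd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ten}{T}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Mirror symmetry for arbitrary parabolic weights]{Topological Mirror Symmetry for Parabolic Higgs bundles with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which weights, generic or not, the moduli space of strongly parabolic Higgs bundles satisfies topological mirror symmetry in intersection cohomology. In prime rank it does so for all weights and all flags. In rank $n$ the symmetry fails exactly on the walls whose rank has a common factor with $n$. This follows from a formula for the variant intersection cohomology which holds for every rank, degree, flag type and system of weights, with residues in the closure of any adjoint orbit.
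\end{abstract}

\maketitle

\section{Introduction}

The moduli space of Higgs bundles on a compact Riemann surface $X$ fibres over an affine space, and Hitchin \cite{hitchin} showed that this fibration is a completely integrable system. Hausel and Thaddeus \cite{HT1,HT2} found that the systems for the Langlands dual groups $\SL(n,\C)$ and $\PGL(n,\C)$ have dual generic fibres. If $\cM$ is the first moduli space, the second is $\cM/\Gn$, where $\Gn$ is the group of $n$-torsion line bundles on $X$. They conjectured that, in degree prime to $n$, the Hodge numbers of $\cM$ equal suitably twisted stringy Hodge numbers of $\cM/\Gn$. This \emph{topological mirror symmetry} was proved by Groechenig--Wyss--Ziegler \cite{GWZ}, and by a different method by Maulik--Shen \cite{MS1}.

The same prediction was made in \cite{HT1} for strongly parabolic Higgs bundles. These carry weighted flags at finitely many points, at which the Higgs field has a nilpotent residue. Gothen and Oliveira \cite{GO} proved it for $n=2,3$ and full flags. Su--Wang--Wen \cite{SWW} and Shen \cite{shen} then used $p$-adic integration to treat all ranks and all flags. The three papers assume that the weights are generic, so that $\cM$ is smooth.

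When the weights lie on a wall, $\cM$ is singular and one has to choose a cohomology theory. In the non-parabolic case this problem was raised by Hausel \cite[Remark~3.30]{hausel}. Mauri \cite{mauri} proposed intersection cohomology, and proved the resulting identity in rank two and degree zero. Maulik--Shen \cite{MS2} proved it in all ranks when the canonical bundle is replaced by a line bundle of larger even degree. There are also formulations using $p$-adic volumes \cite{maneval} and BPS cohomology \cite{BDIKP}.

In this paper we remove the genericity hypothesis in the parabolic case. The rank of a wall is the rank of the destabilizing subbundles which define it. Our main result (Theorem~\ref{thm:main1}) says that, for any rank, degree, flags and weights,
\[
IE(\cM)=IE_{\mathrm{st}}(\cM/\Gn)
\]
if and only if every wall through the weights has rank prime to $n$. Here $IE$ is the $E$-polynomial of intersection cohomology. Thus the theorem of Gothen and Oliveira holds for \emph{all} weights in every prime rank, while in every composite rank there are weights for which it fails.

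We also compute the difference of the two sides. For this we allow the residues to lie in the closure of an arbitrary adjoint orbit, with no condition on eigenvalues or Jordan blocks. A torsion line bundle defines a cyclic cover of $X$ with Galois group $G$. We collect the corresponding part of the intersection cohomology of all moduli spaces of a given slope into one graded space $\VV$, and do the same on the cover to get $\tVV$. Mirror symmetry would say that $\VV\cong\tVV^G$. What holds without exception (Theorem~\ref{thm:main2}) is the relation
\[
\Lie(\VV)\cong\Lie(\tVV)^G
\]
between free Lie algebras. It determines the variant intersection cohomology of all these moduli spaces in terms of spaces of lower rank. Jordan blocks enter through Littlewood--Richardson coefficients. For full flags the answer is a short closed formula (Corollary~\ref{cor:fullflags}).

The proof lets the eigenvalues of the residues vary. For general eigenvalues all spectral curves are integral, and a theorem of Maulik--Shen \cite{MS2}, which rests on the work of Ng\^o \cite{ngo}, compares the Hitchin systems on $X$ and on the cover. We specialize this comparison, keeping track of the group which permutes the eigenvalues. Deforming eigenvalues and applying Springer theory is a known technique when stability and semistability agree; see \cite{letellier,HMMS} and, more recently, \cite{su,wen}. In our situation the specialization is larger than the intersection complex, and the main work is to show that it is the free Lie algebra on the intersection complexes. This statement is modelled on the theorem of Davison--Hennecart--Schlegel Mejia \cite{DHS} on BPS Lie algebras of totally negative $2$-Calabi--Yau categories. We need a version with Jordan blocks and with the actions of the symmetric and Galois groups, and we prove it directly. The proof uses an integrality formula of the kind found by Meinhardt--Reineke \cite{MR}, and a dimension count adapted from Crawley-Boevey \cite{CB}.

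As in \cite{GO}, the genus of $X$ is at least two. This is used in an essential way in Section~\ref{sec:free}, and we do not treat genus one.

Section~\ref{sec:moduli} introduces the moduli spaces. In Section~\ref{sec:mirror} we state the main result and deduce it from two further theorems. The first of these is proved in Sections~\ref{sec:vary}--\ref{sec:covers}, which deal in turn with the deformation of the eigenvalues, the free Lie algebra, and the cyclic covers. The second is proved in Section~\ref{sec:difference}, which ends with explicit formulas.

\section{Parabolic Higgs bundles with prescribed residues}\label{sec:moduli}

\subsection{Parabolic Higgs bundles}

Let $X$ be a smooth complex projective curve of genus $g\geq2$ with canonical bundle $K$, and let $D\subset X$ be a non-empty finite set. For each $p\in D$ fix weights $0\leq\alpha_1(p)<\dots<\alpha_{s_p}(p)<1$. A \emph{parabolic bundle} is a vector bundle $V$ with flags
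\[
V_p=V_{p,1}\supseteq\dots\supseteq V_{p,s_p+1}=0,\qquad p\in D.
\]
We allow the multiplicities $m_i(p)=\dim V_{p,i}/V_{p,i+1}$ to vanish, so that subbundles and quotients use the same list of weights. If $V$ has rank $n>0$ and degree $d$, its \emph{type} is $\tau=(n,d,\bm m)$ and its \emph{slope} is $\frac1n\big(d+\sum_{p,i}m_i(p)\alpha_i(p)\big)$. We write $\PH(V,V')$ for the sheaf of maps sending each $V_{p,i}$ into $V'_{p,i}$. The \emph{strongly parabolic} maps, which send $V_{p,i}$ into $V'_{p,i+1}$, form the subsheaf $\SPH(V,V')$.

A \emph{parabolic Higgs bundle} is a pair $\bE=(V,\vp)$ with $\vp\in H^0(\PE(V)\otimes K(D))$. The residues of $\vp$ act on the spaces $V_{p,i}/V_{p,i+1}$. They define an element
\[
\res\bE\in\fl_\tau=\bigoplus_{p,i}\mathfrak{gl}(m_i(p),\C),
\]
up to conjugation by $L_\tau=\prod_{p,i}\GL(m_i(p),\C)$. By the residue theorem it lies in the hyperplane $\fl_\tau^0$ of total trace zero. We call $\bE$ \emph{strongly parabolic} if $\res\bE=0$.

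\subsection{Moduli spaces and walls}

Stability is defined as usual, by comparing the slope of $V$ with those of its $\vp$-invariant subbundles. Fix a real number $\mu$. Unless we say otherwise, \emph{all types have slope $\mu$}. The semistable objects of slope $\mu$ form an abelian category whose simple objects are the stable ones.

By Yokogawa \cite{Y1}, the stack $\fN_\tau$ of semistable objects of type $\tau$ has a quasi-projective moduli space $\rho\colon\fN_\tau\to N_\tau$, constructed as a GIT quotient, whose points are the polystable objects. Moreover, the Hitchin map
\[
h\colon N_\tau\to A=\bigoplus_{j=1}^nH^0(K(D)^j),
\]
given by the characteristic polynomial, is proper. The direct sum maps $N_\tau\times N_{\tau'}\to N_{\tau+\tau'}$ are therefore proper, and they are finite by the Jordan--H\"older theorem.

For an adjoint orbit $O\subset\fl^0_\tau$, let $M_{\tau,O}\subset N_\tau$ be the closed subvariety on which $\res\bE\in\overline O$. Let $\cM=\cM_{\tau,O}$ be a non-empty fibre of the map $(V,\vp)\mapsto(\det V,\tr\vp)$ on $M_{\tau,O}$. For $O=0$, the fibre over $(\Lambda,0)$ is the moduli space of strongly parabolic $\SL(n,\C)$-Higgs bundles with determinant $\Lambda$. The group $\Gn=\Pic^0(X)[n]$ acts on $\cM$ by tensor product, and $\cM/\Gn$ is the $\PGL(n,\C)$-moduli space. The map
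\begin{equation}\label{eq:cover}
\cM\times T^*\Pic^0(X)\to M_{\tau,O},\qquad((V,\vp),(L,\omega))\mapsto(V\otimes L,\vp+\omega),
\end{equation}
is an unramified Galois cover with group $\Gn$.

\begin{definition}
Let $0<n'<n$. The pair $(\tau,O)$ \emph{lies on a wall of rank $n'$} if there are a type $(n',d',\bm m')$ of slope $\mu$ and, for all $p$ and $i$, a choice of $m'_i(p)$ of the $m_i(p)$ eigenvalues of the corresponding factor of $O$, such that the chosen eigenvalues add up to zero.
\end{definition}

For $O=0$ this says that $m'_i(p)\leq m_i(p)$ and
\[
n\Big(d'+\sum m_i'(p)\alpha_i(p)\Big)=n'\Big(d+\sum m_i(p)\alpha_i(p)\Big).
\]
These are the usual walls in the space of weights, and generic weights are those on no wall.

\subsection{Basic assumptions}

\begin{assumption}\label{assump}
The weights and $\mu$ are rational, and $|D|$ is even. In particular $|D|\geq2$, and $\ell=\deg K(D)=2g-2+|D|$ is even.
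\end{assumption}

This is no restriction. In bounded rank, the moduli spaces depend only on the signs of the numbers $d'+\sum m'_i(p)\alpha_i(p)-n'\mu$, and any such system of signs is realized by rational weights and slope. Also, $M_{\tau,O}$ does not change if we add to $D$ a point with the single weight $0$ and require the residue there to vanish.

\subsection{Deformation theory}

For $\bE=(V,\vp)$ and $\bF=(V',\vp')$ consider the complex
\[
C(\bE,\bF)\colon\quad\PH(V,V')\to\PH(V,V')\otimes K(D),\qquad a\mapsto\vp'a-a\vp,
\]
in degrees $0$ and $1$. Its hypercohomology groups $H^0$ and $H^1$ are $\Hom(\bE,\bF)$ and $\Ext^1(\bE,\bF)$, and obstructions lie in $H^2$; see \cite{Y2}. Riemann--Roch and parabolic Serre duality give
\begin{equation}\label{eq:RR}
\begin{aligned}
\chi(C(\bE,\bF))&=-\ell\rk\bE\rk\bF,\\
H^2(C(\bE,\bF))^*&=\{\text{strongly parabolic morphisms }\bF\to\bE\}.
\end{aligned}
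\end{equation}
So the stack $[H^1/H^0]$ of extensions of $\bE$ by $\bF$ has dimension $\ell\rk\bE\rk\bF+\dim H^2$. In a family on which $H^2$ vanishes, the extensions form a vector bundle stack.

Let $z(O)$ be the dimension of the centralizer in $L_\tau$ of a point of $O$. Since $z(O)\leq|D|n^2$,
\begin{equation}\label{eq:q}
q(O):=\ell n^2-z(O)\geq(2g-2)n^2>0.
\end{equation}

\begin{lemma}\label{lem:smooth}\mbox{}
\begin{enumerate}
\item The stack $\fN_\tau$ is smooth of dimension $\ell n^2$.
\item The map $\res\colon\fN_\tau\to[\fl_\tau^0/L_\tau]$ is smooth on the stable locus.
\item For every orbit $O\subset\fl^0_\tau$, the stable objects with residue in $O$ form a non-empty smooth variety of dimension $q(O)+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the image of a morphism between semistable objects of slope $\mu$, the flags induced from the source and from the target agree, since both give slope $\mu$. Hence a non-zero morphism is non-zero on the graded pieces of the flags, so it is not strongly parabolic. Now use \eqref{eq:RR}.

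(2) The strongly parabolic maps form a subcomplex $C'\subset C(\bE,\bE)$, with quotient $\ad(\res\bE)\colon\fl_\tau\to\fl_\tau$. By Serre duality $H^2(C')\cong\Hom(\bE,\bE)^*=\C$. So the image of $\Ext^1(\bE,\bE)$ in the cokernel of $\ad(\res\bE)$ has codimension at most one. It is therefore the whole trace-free part.

(3) There is a stable parabolic bundle $V$ of type $\tau$. Indeed, after tensoring by a parabolic line bundle with a weight at one extra point, we may assume that the slope is zero. By Mehta--Seshadri \cite{MeSe} we then need an irreducible unitary representation of the fundamental group of the punctured curve with given local monodromies, whose product has determinant one. Choose the first pair of standard generators so that it acts irreducibly. The surface relation can then be solved for the second pair, because every element of $\mathrm{SU}(n)$ is a commutator.

The cokernel of $H^0(\PE(V)\otimes K(D))\to\fl_\tau$ embeds in $H^1(\SPE(V)\otimes K(D))\cong H^0(\PE(V))^*=\C$. So every element of $\fl_\tau^0$ is the residue of a Higgs field on $V$. Smoothness and the dimension follow from (1) and (2).
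\end{proof}

We shall see in Corollary~\ref{cor:dense} that the variety in (3) is dense in $M_{\tau,O}$.

\section{Mirror symmetry}\label{sec:mirror}

\subsection{The (stringy) intersection $E$-polynomial}

Cohomology has complex coefficients. For a graded mixed Hodge structure $H$ put $E(H)=\sum(-1)^kh^{a,b}(H^k)u^av^b$. We call $H$ \emph{pure} if each $H^k$ is pure of weight $k$. In that case $H$ is just a bigraded vector space, and the value of $E(H)$ at $u=v=-1$ is $\dim H$. Let $\LL=H^*_c(\C)$, so that $E(\LL)=uv$.

Write $IE(M)=E(IH_c^*(M))$. If all irreducible components $\Sigma$ of $M$ have even dimension and $\cL$ is a local system with finite monodromy, we also use the normalization
\[
\nIH(M,\cL)=\bigoplus_\Sigma IH^*_c(\Sigma,\cL)\otimes\LL^{-\dim\Sigma/2},\qquad\nIE(M)=E(\nIH(M,\C)).
\]
The Weil pairing identifies $\gamma\in\Gn$ with a character $\kappa_\gamma$ of $\Gn$. A subscript $\kappa_\gamma$ denotes the isotypic part. Let $\cM^\gamma$ be the fixed locus of $\gamma$ and define
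\begin{equation}\label{eq:stringy}
IE_{\mathrm{st}}(\cM/\Gn)=(uv)^{\dim\cM/2}\sum_{\gamma\in\Gn}\nIE(\cM^\gamma)_{\kappa_\gamma}.
\end{equation}
Each component of $\cM^\gamma$ is thus shifted by half its codimension, which is the fermionic shift of a symplectic automorphism. The character $\kappa_\gamma$ plays the part of the $B$-field, as in \cite{MS2}. For strongly parabolic Higgs bundles with a full flag it can be replaced by the trivial character (Remark~\ref{rem:noB}). So for generic weights and full flags, \eqref{eq:stringy} is the stringy $E$-polynomial of \cite{GO}.

\subsection{The spaces $\VV$ and $\tVV$}\label{sec:V}

Fix $\gamma\in\Pic^0(X)$ of finite order $m>1$. Multiplication by $m$ is a $\Gamma_m$-cover of $\Pic^0(X)$. Let $\cL$ be the rank one local system associated with this cover and with the character of $\Gamma_m$ defined by $\gamma$. Extend it to $\Pic(X)\cong\Pic^0(X)\times\Z$ by choosing a base point, and denote by $\cL$ also its pull-back to any moduli space under the determinant. It is multiplicative with respect to direct sums.

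If $m$ divides $n$, then $\cL$ is associated with the cover \eqref{eq:cover} and the character $\kappa_\gamma$. Otherwise its pull-back is non-trivial on the factor $\Pic^0(X)$. Hence, with the appropriate sign convention for the Weil pairing, the K\"unneth formula gives
\begin{equation}\label{eq:GLSL}
\nIH(M_{\tau,O},\cL)\cong
\begin{cases}\nIH(\cM)_{\kappa_\gamma}\otimes H^*(\Pic^0(X))&\text{if }m\mid n,\\0&\text{otherwise.}\end{cases}
\end{equation}
When $m\mid n$, the same relation holds between the fixed loci $M_{\tau,O}^\gamma$ and $\cM^\gamma$.

We record Jordan types by Schur functors. A \emph{label} is a triple $c=(p,i,\xi)$ with $p\in D$, $1\leq i\leq s_p$ and $\xi\in\C$. Choose finite-dimensional vector spaces $U_c$, all but finitely many zero, and let $\GL(U)=\prod_c\GL(U_c)$. For an orbit $O$, let $\lambda_c$ be the transpose of the partition formed by the sizes of the Jordan blocks with eigenvalue $\xi$ in the factor $(p,i)$. Put
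\[
\Sch_O=\bigotimes_c\Sch_{\lambda_c}(U_c),\qquad\VV=\bigoplus_{\tau,O}\nIH(M_{\tau,O},\cL)\otimes\Sch_O.
\]
Semisimple orbits correspond to products of symmetric powers. The space $\VV$ is graded by the rank and is finite-dimensional in each rank.

For a $\GL(U)$-module $\WW$ write $\WW[O]=\Hom_{\GL(U)}(\Sch_O,\WW)$. Whenever we use this notation we take $\dim U_c\geq n$ for the labels occurring in $O$. Then $\Sch_O$ is irreducible and determines $(\tau,O)$, so $\VV[O]=\nIH(M_{\tau,O},\cL)$.

Let $\pi\colon\tilde X\to X$ be the connected unramified cyclic cover of degree $m$ defined by $\gamma$, and let $G$ be its Galois group. Mark $\tilde X$ with $\tilde D=\pi^{-1}(D)$, give each point the weights of its image, and use the slope $m\mu$. Objects attached to $\tilde X$ carry a tilde. Direct image takes a type $\tilde\tau=(r,d,\tilde{\bm m})$ to the type $\tau=(mr,d,\bm m)$ with $m_i(p)=\sum_{\pi(\tilde p)=p}\tilde m_i(\tilde p)$. It defines a $G$-invariant map $f\colon\bigsqcup\tilde N_{\tilde\tau}\to\bigsqcup N_\tau$ (see Section~\ref{sec:push}). Put $U_{(\tilde p,i,\xi)}=U_{(\pi(\tilde p),i,\xi)}$ and
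\[
\tVV=\bigoplus_{\tilde\tau,\tilde O}\nIH(\tilde M_{\tilde\tau,\tilde O},f^*\cL)\otimes\Sch_{\tilde O}.
\]
This is a $\GL(U)$-module, graded by the rank $mr$. It has a commuting action of $G$, which comes from the action on the moduli spaces and from permuting the tensor factors of the $\Sch_{\tilde O}$.

\subsection{Topological mirror symmetry and the main result}

\begin{theorem}\label{thm:main1}
Let the rank $n$, the degree, the flags and the weights be arbitrary. Let $O=0$ or, more generally, let $O$ be semisimple. Then
\begin{equation}\label{eq:TMS}
IE(\cM)=IE_{\mathrm{st}}(\cM/\Gn)
\end{equation}
if and only if every wall on which $(\tau,O)$ lies has rank prime to $n$. Otherwise the left-hand side is strictly larger at $u=v=-1$. In particular, if $n$ is prime then \eqref{eq:TMS} holds for all weights.
\end{theorem}

\begin{proof}
Decompose $IE(\cM)$ according to the characters $\kappa_\gamma$. The trivial element contributes the same term to both sides of \eqref{eq:TMS}. If $\gamma$ has order $m>1$, then \eqref{eq:GLSL} and Theorem~\ref{thm:main3} below give
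\[
\big((1-u)(1-v)\big)^g\Big(\nIE(\cM)_{\kappa_\gamma}-\nIE(\cM^\gamma)_{\kappa_\gamma}\Big)=E(\DD[O]).
\]
Here $\DD[O]$ is pure, and it is non-zero exactly when $(\tau,O)$ lies on a wall of rank divisible by $m$. By purity these terms cannot cancel at $u=v=-1$. Since $\Gn$ has elements of every order dividing $n$, the theorem follows.
\end{proof}

The proof rests on the next two theorems, in which the residues are arbitrary. We write $\Lie$, $\Sym$ and $\Ten$ for the free Lie, symmetric and tensor algebras, with the sign rule given by the cohomological degree.

\begin{theorem}\label{thm:main2}
The spaces $\VV$ and $\tVV$ are pure, and there is an isomorphism of bigraded $\GL(U)$-modules
\[
\Lie(\VV)\cong\Lie(\tVV)^G.
\]
\end{theorem}

Let $\fh=\Lie(\tVV)^G$. The space $\fh/[\fh,\fh]$ is graded by the length of brackets in $\tVV$, and its part of length one is $\tVV^G$. Let $\DD$ be the sum of its parts of length at least two.

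\begin{theorem}\label{thm:main3}
We have $\VV\cong\fh/[\fh,\fh]=\tVV^G\oplus\DD$. Moreover, if the rank of $\tau$ is divisible by $m$, then:
\begin{enumerate}
\item $\DD[O]\neq0$ if and only if $(\tau,O)$ lies on a wall of rank divisible by $m$;
\item if $O$ is semisimple, then $\tVV^G[O]\cong\nIH(M_{\tau,O}^\gamma,\cL)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For an arbitrary orbit, Theorem~\ref{thm:main3} says that
\[
\nIH(\cM)_{\kappa_\gamma}\otimes H^*(\Pic^0(X))\cong\Big(\bigoplus_{\tilde\tau,\tilde O}\nIH(\tilde M_{\tilde\tau,\tilde O},f^*\cL)\otimes\Sch_{\tilde O}[O]\Big)^G\oplus\DD[O].
\]
The dimension of $\Sch_{\tilde O}[O]$ is a product of Littlewood--Richardson coefficients. If $n$ is prime, the last term always vanishes.
\end{remark}

\begin{remark}
Trivial flags are allowed. With trivial flags, $O=0$ and $d=0$, the identity \eqref{eq:TMS} is the one considered for the Dolbeault moduli space in \cite{mauri}, and there is then a wall of every rank $0<n'<n$.
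\end{remark}

The rest of the paper proves Theorems~\ref{thm:main2} and~\ref{thm:main3}. The results of the next two sections will be applied both to $X$ and to $\tilde X$. We call an isomorphism \emph{natural} if it can be chosen equivariantly for a given finite group of automorphisms of the curve which preserves the marked points and their weights.

\section{Varying the eigenvalues of the residues}\label{sec:vary}

\subsection{Pure complexes}

We use Saito's mixed Hodge modules \cite{saito}, with scalars extended to $\C$, and their symmetric powers \cite{MSS}. All functors are derived. The complex $\IC(M)$ is normalized to be the constant sheaf on the smooth locus of $M$. Direct images from quotient stacks are defined through finite-dimensional approximations of classifying spaces. They may be unbounded in one direction, but any finite range of degrees is computed on a variety.

A complex is \emph{pure} if its $k$-th perverse cohomology is pure of weight $k$ for all $k$. Proper direct images preserve purity. A pure complex is a sum of shifts of simple Hodge modules, whose supports we call its \emph{supports}. The summands with support $\Sigma$ are the intermediate extension of a graded variation of Hodge structure on an open subset of $\Sigma$, which we call the \emph{multiplicity along $\Sigma$}.

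A pure complex is determined by its multiplicities. By averaging, this remains true equivariantly for a finite group. An extension of two pure complexes is pure and is isomorphic to their sum, since the connecting maps in perverse cohomology vanish for reasons of weight.

\subsection{Springer theory and convolution}

Given $\tau$, let $Z=D\times\{1,\dots,n\}$, and divide each $\{p\}\times\{1,\dots,n\}$ into consecutive blocks $Z_{p,i}$ of sizes $m_i(p)$. Then $\ft=\C^Z$ is a Cartan subalgebra of $\fl_\tau$, and its Weyl group $W$ consists of the permutations preserving each block. Let $\ft^0=\ft\cap\fl_\tau^0$. We call $t\in\ft$ \emph{regular} if its stabilizer $W_t$ is trivial.

Let $\hat\fl$ be the variety of elements of $\fl_\tau$ together with invariant complete flags in all factors. We recall some facts from Springer theory \cite{BM}. The map $\hat\fl\to\fl_\tau\times_{\ft/W}\ft$ is a small resolution. So the direct image $\cG$ of the constant sheaf is the intersection complex, and it is $L_\tau\times W$-equivariant. The fibre over $(x,t)$, with $x\in O$, has pure dimension
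\[
b(O)=\tfrac12\big(z(O)-n|D|\big).
\]
Its top cohomology $S_O$ is the irreducible representation of the product of symmetric groups $W_t$ given by the Jordan partitions of $O$. For semisimple $O$ this is the sign representation. Finally,
\begin{equation}\label{eq:springer}
\cG|_t\cong\bigoplus_OS_O\otimes\IC(\overline O)\otimes\LL^{b(O)},
\end{equation}
where $O$ runs over the orbits with eigenvalues $t$, and $S_O$ is placed in degree and weight zero.

Put $N_\tau^+=N_\tau\times_{\ft/W}\ft$, and let $N_{\tau,t}$ be its fibre over $t\in\ft^0$. A point of the stack
\[
\mathsf N=\bigsqcup_\tau[N_\tau^+/W]
\]
is a triple $(\bE,Z,t)$. Here $\bE$ is polystable, $Z$ is a finite set divided into blocks $Z_{p,i}$, and $t\colon Z\to\C$ lists the eigenvalues of $\res\bE$. We adjoin a point in rank zero. Direct sum and disjoint union then make $\mathsf N$ a commutative monoid with finite multiplication.

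A complex on $\mathsf N$ is a collection of $W$-equivariant complexes on the $N_\tau^+$. Convolution makes these into a symmetric monoidal category, to which $\Sym$ and $\Ten$ will refer. Concretely, one takes the external product, pushes it forward by the direct sum map, and induces from the product of the two Weyl groups. Convolution preserves pure complexes and perverse sheaves.

\subsection{The complex $\cY$}

Let $\ft^\gen\subset\ft^0$ be the dense open set on which the coordinates over each $p$ are distinct and $\sum_{z\in Z'}t_z\neq0$ for every non-empty proper subset $Z'\subset Z$ with the same number of elements over each $p$. Over $\ft^\gen$ the characteristic polynomial of $\vp$ is irreducible. Indeed, the subleading coefficient of a monic factor would be a section of $K(D)$ violating the residue theorem. So all objects over $\ft^\gen$ are stable, and $N_\tau^+$ is smooth there. Put
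\[
y=y(\tau)=\tfrac12(\ell n^2-n|D|)+1,\qquad\cY_\tau=\IC\big(\overline{N_\tau^+|_{\ft^\gen}}\big)\otimes\LL^{-y}.
\]
These complexes form a pure complex $\cY$ on $\mathsf N$.

To compute $\cY_\tau$ we perturb the weights. For $z\in Z_{p,i}$ let $\beta_z=\alpha_i(p)+\epsilon_z$, where the $\epsilon_z>0$ are small, generic, rational and increasing along each block. Let $Y_\tau$ be the moduli space of parabolic Higgs bundles of rank $n$ and degree $d$, with full flags, which are semistable for the weights $\beta$. They are all $\beta$-stable, and they become $\alpha$-semistable when the extra steps of the flags are forgotten. So there is a map $Y_\tau\to N_\tau^+$, which is proper because the Hitchin map of $Y_\tau$ is. By Lemma~\ref{lem:smooth}, applied to $\beta$, the map $Y_\tau\to\ft^0$ is smooth of relative dimension $2y$.

\begin{lemma}\label{lem:horizontal}
Let $a\colon Y\to Y'$ be a proper map of varieties over $\ft^0$, with $Y$ smooth over $\ft^0$. Let $\cL'$ be a local system on $Y$ with finite monodromy. Then every support of $a_*\cL'$ dominates $\ft^0$. If $a_*\cL'[k]$ is perverse, then so is $(a_*\cL')|_t[k-\dim\ft^0]$ for every $t$.
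\end{lemma}

\begin{proof}
Let $s$ be a local function on $\ft^0$ with nowhere vanishing differential. Vanishing cycles commute with proper direct image, so those of $a_*\cL'$ with respect to $s$ are zero. If a support did not dominate $\ft^0$, we could choose such an $s$ vanishing on its image, near a general point of that image. The corresponding summand would equal its own vanishing cycles, a contradiction.

It also follows that restriction to an affine hyperplane of $\ft^0$ agrees with nearby cycles, and so preserves perversity after a shift by $-1$. Repeating this on a flag of affine subspaces through $t$ gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:Y}\mbox{}
\begin{enumerate}
\item The direct image of the constant sheaf under $Y_\tau\to N_\tau^+$ is $\cY_\tau\otimes\LL^y$. Over the stable locus it is equivariantly isomorphic to the pull-back of $\cG$.
\item For every $t\in\ft^0$, the complex $\cY_\tau|_t$ is pure and perverse.
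\item If $\cL'$ is the pull-back under the determinant of a local system with finite monodromy, then $H_c^*(N_{\tau,t},\cY_\tau\otimes\cL')$ is pure.
\end{enumerate}
\end{proposition}

\begin{proof}
Over $\ft^\gen$ the flags are determined by the ordering of the eigenvalues, so $Y_\tau\to N_\tau^+$ is an isomorphism there. The first assertion follows from Lemma~\ref{lem:horizontal}. An $\alpha$-stable object is $\beta$-stable for every choice of flags. Hence over the stable locus the map is a base change of the resolution $\hat\fl$. The two equivariant structures agree over $\ft^\gen$, and therefore everywhere. This proves (1).

Part (2) follows from proper base change, the smoothness of the fibres of $Y_\tau\to\ft^0$, and the lemma.

For (3), restrict $Y_\tau$ to $\C t\subset\ft^0$, and pass to a finite unramified cover, pulled back from $\Pic^d(X)$, which trivializes $\cL'$. Scaling the Higgs field makes this smooth variety semiprojective, since the Hitchin map is proper. Its map to $\C t$ is smooth and equivariant. By \cite[Corollaries~1.3.2 and~1.3.3]{HRV}, the fibres of such a map have pure cohomology.
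\end{proof}

\subsection{The stack of all flags}

Let $\hat\fN_\tau$ be the stack of objects of $\fN_\tau$ together with $\vp$-invariant full flags refining the given flags. Let $\hat\rho\colon\hat\fN_\tau\to N_\tau^+$ be the natural map, and put
\[
\cK_\tau=\hat\rho_!\C\otimes\LL^{1-y},\qquad\HH=\bigoplus_{j\geq0}\LL^{-j}=H_c^*(B\C^*)\otimes\LL.
\]
The complex $\hat\rho_!\C$ is the direct image of the pull-back of $\cG$ to $\fN_\tau\times_{\ft/W}\ft$. So it is $W$-equivariant, and the $\cK_\tau$ form a complex $\cK$ on $\mathsf N$.

We write $\hat\bE$ for an object $\bE$ equipped with refined flags. The flags induced on a subquotient jump at a subset of $Z$, its \emph{jump set}. If $\hat\bE$ and $\hat\bF$ have disjoint jump sets, every parabolic map between them is strongly parabolic. In that case \eqref{eq:RR} becomes
\begin{equation}\label{eq:H2}
H^2(C(\hat\bE,\hat\bF))^*=\Hom(\hat\bF,\hat\bE)\subseteq\Hom(\bF,\bE).
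\end{equation}
For a decomposition $\tau=\tau_1+\dots+\tau_k$ with ranks $n_j$ we put $e=\ell\sum_{i<j}n_in_j$. Then
\begin{equation}\label{eq:y}
y(\tau)-1=e+\sum_j(y(\tau_j)-1).
\end{equation}

\begin{proposition}\label{prop:integrality}
There is a natural isomorphism $\cK\cong\Sym(\cY\otimes\HH)$.
\end{proposition}

\begin{proof}
We first ignore the group actions. Stratify $\hat\fN_\tau$ by Harder--Narasimhan type for the weights $\beta$. Since the perturbation is small and generic, the Harder--Narasimhan factors are $\beta$-stable, and they are $\alpha$-semistable of slope $\mu$. So the strata correspond to the unordered partitions $Z=Z_1\sqcup\dots\sqcup Z_k$ into jump sets of types $\tau_j$ of slope $\mu$.

There are no non-zero morphisms from a factor to a factor of smaller $\beta$-slope. By \eqref{eq:H2}, each stratum is therefore an iterated vector bundle stack of rank $e$ over a $(\C^*)^k$-gerbe on $\prod Y_{\tau_j}$. By Proposition~\ref{prop:Y} and \eqref{eq:y}, its contribution to $\cK_\tau$ is the direct image of
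\begin{equation}\label{eq:HN}
(\cY_{\tau_1}\boxtimes\dots\boxtimes\cY_{\tau_k})\otimes\HH^{\otimes k}
\end{equation}
under the finite map $\prod N_{\tau_j}^+\to N_\tau^+$ defined by the partition. These contributions are pure, so $\cK_\tau$ is their direct sum. This sum is the underlying complex of $\Sym(\cY\otimes\HH)_\tau$.

It remains to identify the multiplicities canonically. Every support coming from \eqref{eq:HN} dominates the subspace of $\ft$ on which the sum over each $Z_j$ vanishes. This subspace contains regular elements, because $|D|\geq2$. We may therefore work over the regular locus. There $W$ acts freely, and $\hat\rho_!\C$ is the pull-back of the complex $\rho_!\C$ on $N_\tau$.

Let $\Sigma$ be a support of $\rho_!\C$ in this locus. Its general point is a sum $x=\bE_1\oplus\dots\oplus\bE_k$ of pairwise non-isomorphic stable objects. Let $T=(\C^*)^k$ be the automorphism group of $x$, and write $H^*(BT)=\C[a_1,\dots,a_k]$. Since $\fN_\tau$ is smooth, $\rho_!\C$ is dual to $\rho_*\C$ up to a twist. So we must show that the multiplicity of $\rho_*\C$ along $\Sigma$ is canonically
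\begin{equation}\label{eq:mult}
\LL^e\otimes\C[a_1,\dots,a_k],
\end{equation}
where monodromy and automorphisms permute the $a_j$ as they permute the $\bE_j$. By the first part of the proof, the multiplicity has the same graded rank as \eqref{eq:mult}.

By Luna's slice theorem, transversally to $\Sigma$ the map $\rho$ is locally isomorphic to
\[
[R/T]\to R/\!\!/T,\qquad R=\bigoplus_{i\neq j}\Ext^1(\bE_i,\bE_j),\qquad\dim\Ext^1(\bE_i,\bE_j)=\ell n_in_j.
\]
Thus restriction to $BT$ identifies the stalk of $\rho_*\C$ at $x$ with $H_T^*(R)=\C[a_1,\dots,a_k]$. The multiplicity is the image in this stalk of the cohomology with supports in the origin of $R/\!\!/T$. Indeed, for an intersection complex with larger support, the stalk and the costalk lie in disjoint ranges of degrees.

The subspace $\bigoplus_{i<j}\Ext^1(\bE_i,\bE_j)$ maps to the origin. So the image contains all multiples of its equivariant class
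\[
\Delta=\prod_{i<j}(a_i-a_j)^{\ell n_in_j}.
\]
As $\Delta$ has degree $e$, comparison of ranks shows that the image is exactly $\Delta\cdot\C[a_1,\dots,a_k]$. Since $\ell$ is even, $\Delta$ does not depend on the ordering of the $\bE_j$. Division by $\Delta$ is the required canonical identification with \eqref{eq:mult}.
\end{proof}

\section{The free Lie algebra}\label{sec:free}

\subsection{The fibres of $\hat\rho$}

Fix $t\in\ft^0$. Write a point of $N_{\tau,t}$ as $x=\bigoplus_{j=1}^k\bE_j^{\oplus\nu_j}$, where the $\bE_j$ are distinct stable objects, of ranks $n_j$ and with residues in orbits $O_j$. Fixing the $\nu_j$, the types of the $\bE_j$ and the $O_j$ divides $N_{\tau,t}$ into finitely many \emph{strata}. By Lemma~\ref{lem:smooth}, the stratum through $x$ has pure dimension
\[
\sigma(x)=\sum_{j=1}^k(q(O_j)+2).
\]
We call $x$ and its stratum \emph{multiplicity free} if all $\nu_j=1$. The following count is adapted from \cite[Section~6]{CB}.

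\begin{lemma}\label{lem:dim}
We have $\dim\hat\rho^{-1}(x)\leq y-1-\sigma(x)/2$, with strict inequality unless $x$ is multiplicity free.
\end{lemma}

\begin{proof}
Let $\hat\bF$ be a point of the fibre. Choose a filtration $0=\bF_0\subset\dots\subset\bF_w=\bF$ in which each $\bG_s=\bF_s/\bF_{s-1}$ is a whole non-zero isotypic component of the socle of $\bF/\bF_{s-1}$. Write $\bG_s\cong\bE_{j_s}^{\oplus c_s}$ and $\bQ_s=\bF/\bF_s$.

Let $s'$ be the next index after $s$ with $j_{s'}=j_s$. If there is none, put $c_{s'}=0$. Then
\begin{equation}\label{eq:hom}
\dim\Hom(\bE_{j_s},\bQ_s)\leq c_{s'}.
\end{equation}
This is clear if $s'$ does not exist. Otherwise it holds because $\bE_{j_s}$ is not a composition factor of the kernel of $\bQ_s\to\bQ_{s'-1}$.

There are finitely many choices for the $j_s$, the $c_s$ and the jump sets of the $\hat\bG_s$. Fix one. It suffices to bound the dimension of the corresponding stack of filtered objects satisfying \eqref{eq:hom}.

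The possible $\hat\bG_s$ form the quotient of a Springer fibre by $\GL(c_s,\C)$, of dimension
\[
\tfrac12\big(c_s^2z(O_{j_s})-c_sn_{j_s}|D|\big)-c_s^2.
\]
By \eqref{eq:H2} and \eqref{eq:hom}, the stack of extensions of $\hat\bQ_s$ by $\hat\bG_s$ has dimension at most $\ell\rk\bG_s\rk\bQ_s+c_sc_{s'}$. Adding these numbers over all $s$ gives the bound
\[
y-1-\frac12\sum_sc_s^2q(O_{j_s})-\sum_s(c_s^2-c_sc_{s'}).
\]

Now fix $j$ and sum only over those $s$ with $j_s=j$. We have $\sum c_s^2\geq\nu_j$. Also, if $c$ and $c^*$ are the first and the last of these $c_s$, then
\[
\sum(c_s^2-c_sc_{s'})=\tfrac12(c^2+c^{*2})+\tfrac12\sum_{s'\text{ exists}}(c_s-c_{s'})^2\geq1.
\]
So the dimension is at most $y-1-\frac12\sum_j(\nu_jq(O_j)+2)$. The lemma follows because $q(O_j)>0$.
\end{proof}

\begin{corollary}\label{cor:dense}
The stable objects with residue in $O$ are dense in $M_{\tau,O}$. In particular, $M_{\tau,O}$ has pure dimension $q(O)+2$.
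\end{corollary}

\begin{proof}
Write $q=q(O)$. By Lemma~\ref{lem:smooth}(2) it is enough to show that the stable locus is dense in the preimage of $\overline O$ in $\fN_\tau$. Since $\overline O$ has codimension $z(O)-1$ in $\fl_\tau^0$, every component of this preimage has dimension at least $q+1$.

The Springer fibres over $\overline O$ have dimension at least $b(O)$. By Lemma~\ref{lem:dim}, the part of the preimage lying over the stratum of $x$ therefore has dimension at most
\[
\sigma(x)+y-1-\sigma(x)/2-b(O)=(q+\sigma(x))/2.
\]
So it suffices to show that $\sigma(x)<q+2$ when $x\in M_{\tau,O}$ has length $\nu=\sum\nu_j\geq2$.

The centralizer of $\res x$ has dimension at least $z(O)$. An ordered pair of different simple summands, of ranks $n'$ and $n''$, contributes at most $|D|n'n''$ to it. Hence $q\geq\sum_j\nu_jq(O_j)+(2g-2)\nu(\nu-1)$. It follows that $q+2-\sigma(x)\geq2(\nu-1)^2>0$.
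\end{proof}

\subsection{The top cohomology of the fibres}

Let $\cJ|_t$ be the sum of the simple summands of $\cY|_t$ whose support meets the stable locus. We only consider $\cJ$, and its convolution powers, fibre by fibre. By Proposition~\ref{prop:Y}(1), \eqref{eq:springer}, Lemma~\ref{lem:smooth}(2) and Corollary~\ref{cor:dense},
\begin{equation}\label{eq:J}
\cJ_\tau|_t\cong\bigoplus_OS_O\otimes\IC(M_{\tau,O})\otimes\LL^{-\dim M_{\tau,O}/2}.
\end{equation}
Automorphisms of the curve act on the $S_O$ by permuting the factors belonging to the marked points. No signs arise, since these factors are cohomology groups of even degree.

\begin{proposition}\label{prop:free}
There are natural $W_t$-equivariant isomorphisms $\Sym(\cY)|_t\cong\Ten(\cJ)|_t$.
\end{proposition}

\begin{proof}
Both sides are pure perverse sheaves, and we compare their multiplicities.

By Propositions~\ref{prop:Y}(2) and~\ref{prop:integrality}, the complex $\cK|_t$ is pure and lies in perverse degrees $\leq0$. Its part of perverse degree zero is $\Sym(\cY)|_t$. So the multiplicity of $\Sym(\cY)|_t$ along an irreducible subvariety $\Sigma$ is the cohomology sheaf of $\cK|_t$ in degree $-\dim\Sigma$, on an open subset of $\Sigma$. At a general point $x\in\Sigma$ this is, up to a Tate twist,
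\[
H_c^{2y-2-\dim\Sigma}(\hat\rho^{-1}(x)).
\]
Now $\dim\Sigma\leq\sigma(x)$. By Lemma~\ref{lem:dim}, the group vanishes unless $\Sigma$ is a component of the closure of a multiplicity free stratum.

By \eqref{eq:J}, these components are also the supports of $\Ten(\cJ)|_t$. Its multiplicity at $x=\bE_1\oplus\dots\oplus\bE_k$ is the sum, over the $k!$ orderings of the summands, of the spaces
\[
J(\bE_1,\dots,\bE_k)=\Ind_{W_{t_1}\times\dots\times W_{t_k}}^{W_t}(S_{O_1}\otimes\dots\otimes S_{O_k}),
\]
where $t_j$ lists the eigenvalues of $\res\bE_j$. Put $a=y-1-\sigma(x)/2$. We must identify this sum canonically with $H_c^{2a}(\hat\rho^{-1}(x))$.

We first treat one ordering, letting the eigenvalues vary. Let $B\subset\prod N_{\tau_j}$ be the open set of tuples of pairwise non-isomorphic stable objects, and let $B^+=B\times_{\ft/W}\ft$. Let $\fF$ be the stack of objects $\hat\bF$ of $\hat\fN_\tau$ together with a composition series of $\bF$ whose successive quotients give a point of $B$. Let $\phi\colon\fF\to B^+$ be the natural map. The complex $\phi_!\C$ is $W$-equivariant for the same reason as $\cK$.

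Stratify $\fF$ by the jump sets of the successive quotients. By \eqref{eq:H2}, each piece is an iterated vector bundle stack of rank $e$ over the stack of these quotients with their flags. As in the proof of Proposition~\ref{prop:integrality}, we get
\[
\phi_!\C\otimes\LL^{1-y}\cong\Ind(\cY_{\tau_1}\boxtimes\dots\boxtimes\cY_{\tau_k})\otimes\HH^{\otimes k}
\]
on $B^+$, where $\Ind$ is induction from the product of the Weyl groups. The top perverse cohomology of either side is the intermediate extension of its restriction to the regular locus. There both are canonically constant of rank one, because the fibres of $\phi$ are irreducible. So in top perverse degree the isomorphism can be chosen canonically, and then it is $W$-equivariant.

Let $\fF(\bE_1,\dots,\bE_k)$ be the fibre of $\phi$ over $(\bE_1,\dots,\bE_k,t)$. It has dimension $e+\sum b(O_j)-k=a$. Taking the top cohomology of the stalks, we obtain a canonical $W_t$-equivariant isomorphism
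\[
H_c^{2a}(\fF(\bE_1,\dots,\bE_k))\cong J(\bE_1,\dots,\bE_k).
\]

Since $x$ is multiplicity free, a subobject of $\bF$ is determined by its composition factors. The map which forgets the composition series is proper, as subobjects of slope $\mu$ are parametrized by closed subschemes of Quot schemes. It therefore identifies the $k!$ stacks $\fF(\bE_1,\dots,\bE_k)$, up to homeomorphism, with closed substacks covering $\hat\rho^{-1}(x)$. The restriction maps in compactly supported cohomology are $W_t$-equivariant, because all the actions come from $\cG$. It remains to show that two of these substacks meet in dimension less than $a$.

Suppose that none of the extensions $\bF_{j+1}/\bF_{j-1}$ splits. An embedding of $\bE_{j+1}$ into $\bF$ would split the $j$-th of them, so the socle of $\bF$ is $\bF_1$. By induction, $\bF$ has only one composition series. Thus on an intersection, for some $j$, the class of $\hat\bF_{j+1}/\hat\bF_{j-1}$ lies in the kernel of
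\[
\Ext^1(\hat\bE_{j+1},\hat\bE_j)\to\Ext^1(\bE_{j+1},\bE_j).
\]
This map comes from an inclusion of complexes, whose quotient has terms of length at most $|D|n_jn_{j+1}$. Its cokernel has at most that dimension, while its target has the larger dimension $\ell n_jn_{j+1}$. So the kernel is a proper subspace. The intersection therefore has positive codimension in each of the iterated vector bundle stacks above, as required.
\end{proof}

\subsection{Passing to cohomology}

Let $\cL$ and the $U_c$ be as in Section~\ref{sec:V}. Given $t$, attach to $z\in Z_{p,i}$ the label $c(z)=(p,i,t_z)$. For a complex $\cF$ on $\mathsf N$ define
\[
\Phi(\cF)=\bigoplus_\tau\bigoplus_{t\in\ft^0/W}\Big(H_c^*(N_{\tau,t},\cF\otimes\cL)\otimes\det(\C^Z)\otimes\bigotimes_{z\in Z}U_{c(z)}\Big)^{W_t}.
\]
The sum is finite in each rank, and it only involves the restrictions $\cF|_t$. By the K\"unneth formula, $\Phi$ takes convolution to tensor product. It respects the symmetry, because $\cL$ is multiplicative and every $Z$ has even cardinality.

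On $\tilde X$ we use the same formula, with the local system $f^*\cL$, to define $\tilde\Phi$. Put $\BB=\Phi(\cY)$ and $\tilde\BB=\tilde\Phi(\tilde\cY)$.

\begin{proposition}\label{prop:BLie}
The spaces $\BB$, $\tilde\BB$, $\VV$ and $\tVV$ are pure. There are isomorphisms of bigraded $\GL(U)$-modules $\BB\cong\Lie(\VV)$ and $\tilde\BB\cong\Lie(\tVV)$, and the second is $G$-equivariant.
\end{proposition}

\begin{proof}
By \eqref{eq:J} and Schur--Weyl duality, $\Phi(\cJ)=\VV$ and $\tilde\Phi(\tilde\cJ)=\tVV$. Here the factor $\det(\C^Z)$ transposes the partitions. On $\tilde X$ the set $Z=\tilde D\times\{1,\dots,r\}$ is a union of $r|D|$ free $G$-orbits. This number is even, so $G$ acts trivially on $\det(\C^Z)$, and the action on $\tVV$ is the one described in Section~\ref{sec:V}. Purity follows from Proposition~\ref{prop:Y}(3), since $\cJ|_t$ is a summand of $\cY|_t$.

By Proposition~\ref{prop:free} and the Poincar\'e--Birkhoff--Witt theorem,
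\[
\Sym(\BB)\cong\Ten(\VV)\cong\Sym(\Lie(\VV)).
\]
These are semisimple representations, finite-dimensional in each rank. Induction on the rank gives $\BB\cong\Lie(\VV)$. On $\tilde X$ we argue in the same way with the group $G\times\GL(U)$.
\end{proof}

\section{Unramified cyclic covers and the Hitchin map}\label{sec:covers}

\subsection{Direct images}\label{sec:push}

Let $\bF$ be a parabolic Higgs bundle on $\tilde X$. The fibre of $\pi_*\bF$ at $p$ is the sum of the fibres of $\bF$ over $p$, and we give it the sum of their flags. Then $\pi^*\pi_*\bF\cong\bigoplus_{\theta\in G}\theta^*\bF$. It follows that $\pi_*\bF$ is semistable if and only if $\bF$ is. It also follows that $\pi_*\bF$ is stable if $\bF$ is stable and the $\theta^*\bF$ are pairwise non-isomorphic.

This defines the map $f$. It is proper, since it covers a finite map of Hitchin bases. It is finite, since the composition factors of $\bF$ are among those of $\pi^*\pi_*\bF$. It extends to a finite $G$-invariant morphism of monoids
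\[
f\colon\tilde{\mathsf N}\to\mathsf N,\qquad(\bF,Z,t)\mapsto(\pi_*\bF,Z,t),
\]
and $\tilde\Phi=\Phi\circ f_*$.

The following argument goes back to Narasimhan--Ramanan \cite{NR}; compare \cite[Section~6]{GO}.

\begin{lemma}\label{lem:NR}
The image of $f$ in $N_\tau$ is the fixed locus of $\gamma$. Over a stable fixed point the fibre of $f$ is one free $G$-orbit. The local system $f^*\cL$ is trivial.
\end{lemma}

\begin{proof}
Since $\pi^*\gamma$ is trivial, direct images are fixed by $\gamma$. Conversely, let $\psi\colon\bE\to\bE\otimes\gamma$ be an isomorphism. The automorphism $\psi^m$ of $\bE$ has an $m$-th root which is a polynomial in $\psi^m$. Dividing $\psi$ by this root, we may assume that $\psi^m=1$. Such a $\psi$ is the same as a $\pi_*\cO_{\tilde X}$-module structure compatible with the flags and the Higgs field, that is, a presentation $\bE=\pi_*\bF$.

If $\bE$ is stable, there are exactly $m$ such $\psi$. They differ by roots of unity, so $G$ permutes them simply transitively. They are not conjugate, because the automorphisms of $\bE$ are scalars.

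Finally, $\det\pi_*\bF$ differs from $\Nm(\det\bF)$ by a constant. The norm map is adjoint to $\pi^*$ for the Weil pairing. So $\Nm^*\cL$ is the local system defined by $\pi^*\gamma$, which is trivial.
\end{proof}

\subsection{Comparison over the Hitchin base}

Let $\cH$ be the smooth moduli space of pairs $(V,\vp\colon V\to V\otimes K(D))$, without flags, of rank $n$, with fixed determinant, trace zero and integral spectral curve. We need the following special case of \cite[Theorem~0.2(a)]{MS2}. Its hypotheses are that $K(D)$ is effective of even degree greater than $2g-2$, and they hold by Assumption~\ref{assump}. The degree of $V$ is arbitrary.

\begin{theorem}[Maulik--Shen]\label{thm:MS}
Let $\gamma\in\Gn$ have order $m$. Over the locus of integral spectral curves there is an isomorphism of complexes of Hodge modules
\[
(h_*\C_\cH)_{\kappa_\gamma}\cong(h_*\C_{\cH^\gamma})_{\kappa_\gamma}\otimes\LL^\delta,
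\]
where $\delta=\frac12\ell n(n-n/m)$ is the codimension of $h(\cH^\gamma)$.
\end{theorem}

Let $H$ be the corresponding space with fixed degree $d$ and no condition on determinant or trace. It is the quotient of $\cH\times\Pic^0(X)\times H^0(K(D))$ by $\Gn$. Arguing as for \eqref{eq:GLSL}, we obtain
\begin{equation}\label{eq:MSGL}
h_*\cL\cong h_*(\cL|_{H^\gamma})\otimes\LL^\delta\quad\text{if }m\mid n,\qquad h_*\cL=0\quad\text{otherwise.}
\end{equation}

Let $A^+$ be the space of points of $A$ together with an ordering of the roots of the characteristic polynomial at each point of $D$. The Hitchin map lifts to a proper $W$-equivariant map $h\colon N_\tau^+\to A^+$ over $\ft^0$.

\begin{proposition}\label{prop:endoscopy}
For every type $\tau$ there is a $W$-equivariant isomorphism on $A^+$,
\[
h_*(\cY_\tau\otimes\cL)\cong h_*\big((f_*\tilde\cY)^G_\tau\otimes\cL\big).
\]
\end{proposition}

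\begin{proof}
By Proposition~\ref{prop:Y}(1), the left-hand side is a proper direct image of a local system on $Y_\tau$. The right-hand side is a summand of a sum of such direct images from the spaces $\tilde Y_{\tilde\tau}$. Each of these spaces is smooth over $\ft^0$, because $f$ identifies the spaces of eigenvalues on $\tilde X$ and on $X$. By Lemma~\ref{lem:horizontal}, all supports of both sides dominate $\ft^0$. So it suffices to give the isomorphism over $\ft^\gen$.

There the spectral curves are integral, and the flags are determined by the ordering of the eigenvalues. Hence $N_\tau^+=H\times_AA^+$ over $\ft^\gen$, and $\cY_\tau$ is the constant sheaf tensored with $\LL^{-y(\tau)}$. If $m\nmid n$, both sides vanish.

Let $n=mr$. By Lemma~\ref{lem:NR}, the complex $(f_*\tilde\cY)^G_\tau$ is the constant sheaf on $H^\gamma\times_AA^+$ tensored with $\LL^{-\tilde y}$, where
\[
\tilde y=\tfrac12(m\ell r^2-mr|D|)+1=y(\tau)-\delta.
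\]
The pull-back of \eqref{eq:MSGL} to $A^+$ is therefore the required isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By proper base change, $\Phi(\cF)$ depends only on the equivariant complexes $h_*(\cF_\tau\otimes\cL)$. So Proposition~\ref{prop:endoscopy} gives $\BB\cong\tilde\BB^G$. Now apply Proposition~\ref{prop:BLie}.
\end{proof}

\section{The polynomial $IE(\cM)-IE_{\mathrm{st}}(\cM/\Gn)$}\label{sec:difference}

The next three propositions together make up Theorem~\ref{thm:main3}.

\subsection{The generators of $\fh$}

\begin{proposition}
There is an isomorphism of bigraded $\GL(U)$-modules $\VV\cong\fh/[\fh,\fh]$.
\end{proposition}

\begin{proof}
We use the homological proof of the Shirshov--Witt theorem. By the Poincar\'e--Birkhoff--Witt theorem, $\Ten(\tVV)$ is a free module over the enveloping algebra $\mathcal U(\fh)$. So
\[
0\to\Ten(\tVV)\otimes\tVV\to\Ten(\tVV)\to\C\to0
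\]
is a free resolution of length one of the trivial $\fh$-module. Since $\fh$ is positively graded by the rank, the augmentation ideal of $\mathcal U(\fh)$ is a free module on $\fh/[\fh,\fh]$. Hence $\Sym(\fh)\cong\mathcal U(\fh)\cong\Ten(\fh/[\fh,\fh])$.

By Theorem~\ref{thm:main2} we also have $\Sym(\fh)\cong\Ten(\VV)$. The result follows by induction on the rank.
\end{proof}

\begin{proposition}
Suppose that $m\mid n$. Then $\DD[O]\neq0$ if and only if $(\tau,O)$ lies on a wall of rank divisible by $m$.
\end{proposition}

\begin{proof}
If $\DD[O]\neq0$, then $\Sch_O$ occurs in a product $\Sch_{\tilde O_1}\otimes\dots\otimes\Sch_{\tilde O_k}$ with $k\geq2$. The direct image of $\tilde\tau_1$, with the eigenvalues of $\tilde O_1$, then defines a wall of rank divisible by $m$.

For the converse, let $\tVV'$ be the sum of the non-trivial $G$-isotypic components of $\tVV$. The part of length two of $\DD$ is
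\[
(\Lambda^2\tVV)^G/\Lambda^2(\tVV^G)=(\Lambda^2\tVV')^G.
\]
Let $\WW\subset\tVV$ be the subspace obtained by keeping only the top degree of each $\nIH(\tilde M_{\tilde\tau,\tilde O},f^*\cL)$. These moduli spaces are non-empty and $f^*\cL$ is trivial, so $\WW$ contains every $\Sch_{\tilde O}$.

On each moduli space $\tilde M$, cup product with classes pulled back by the determinant gives a map
\[
H^1(\Pic^0(\tilde X))\otimes IH^0(\tilde M,f^*\cL^{-1})\to IH^1(\tilde M,f^*\cL^{-1}).
\]
It is injective. To see this, restrict to the $\Pic^0(\tilde X)$-orbit of a smooth point in each component, on which the determinant is an isogeny. These maps are compatible with $G$. By Poincar\'e duality, $\tVV$ contains $H_1(\tilde X)\otimes\WW$ as a $G\times\GL(U)$-module.

The cover $\pi$ is unramified, so the Lefschetz formula shows that $H_1(\tilde X)$ contains $2g-2\geq2$ copies of the regular representation of $G$. Hence every isotypic component of $\tVV$ contains $\WW\oplus\WW$ as a $\GL(U)$-module. Pairing a non-trivial character with its inverse, we see that $(\Lambda^2\tVV')^G$ contains $\WW\otimes\WW$. This holds also when the two characters coincide, because there are two copies of $\WW$.

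Now suppose that $(\tau,O)$ lies on a wall of rank divisible by $m$. The wall divides the labels of $O$, counted with multiplicity, into two collections. Each has eigenvalue sum zero and belongs to a type of slope $\mu$ whose rank is divisible by $m$. Distribute each collection evenly among the points in each fibre of $\tilde D\to D$. We obtain two types on $\tilde X$ with lists of eigenvalues.

By Schur--Weyl duality, $\bigotimes_cU_c^{\otimes|\lambda_c|}$ is a sum of modules $\Sch_{\tilde O_1}\otimes\Sch_{\tilde O_2}$, where the $\tilde O_j$ have these types and eigenvalues. It contains $\Sch_O$. So $\Sch_O$ occurs in $\WW\otimes\WW$, and hence in $\DD$.
\end{proof}

\subsection{The subvarieties $\cM^\gamma$}

\begin{proposition}
If $m\mid n$ and $O$ is semisimple, then $\tVV^G[O]\cong\nIH(M_{\tau,O}^\gamma,\cL)$.
\end{proposition}

\begin{proof}
The module $\Sch_O$ is a product of symmetric powers. It occurs in $\Sch_{\tilde O}$ exactly when $\tilde O$ is semisimple with direct image $O$, and then it occurs once. The projection onto it is multiplication of polynomials, which is invariant under permuting the factors. Hence
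\[
\tVV^G[O]=\nIH(\tilde M,f^*\cL)^G,
\]
where $\tilde M$ is the disjoint union of the corresponding $\tilde M_{\tilde\tau,\tilde O}$. By Lemma~\ref{lem:NR}, the map $\tilde M/G\to M_{\tau,O}^\gamma$ is finite and surjective, and it is bijective over the stable locus.

By Corollary~\ref{cor:dense}, $\tilde M_{\tilde\tau,\tilde O}$ has pure dimension $\tilde q+2$, where $\tilde q=q(\tilde O)>0$, and its stable locus is dense. A stable object fixed by an element $\theta\in G$ of order $a>1$ descends to a stable object on $\tilde X/\langle\theta\rangle$. By Lemma~\ref{lem:smooth}, such objects form a set of dimension at most $\tilde q/a+2<\tilde q+2$.

So a general point of each component of $\tilde M$ has stable direct image. The map $\tilde M/G\to M_{\tau,O}^\gamma$ is therefore finite and birational, and it induces an isomorphism on intersection cohomology.
\end{proof}

\begin{remark}\label{rem:noB}
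Suppose that the flag at some point $p_0$ is full. Each weight at $p_0$ is then carried by exactly one point of $\pi^{-1}(p_0)$, so $G$ permutes the types $\tilde\tau$ over $\tau$ freely. Since $f^*\cL$ is trivial, we get $\nIH(\tilde M,f^*\cL)^G\cong\nIH(\tilde M,\C)^G$. Hence $\nIE(\cM^\gamma)_{\kappa_\gamma}$ equals the invariant part $\nIE(\cM^\gamma)^{\Gn}$, and no $B$-field is needed in \eqref{eq:stringy}.
\end{remark}

\subsection{Calculation for full flags}

From now on $O=0$, and we write $\cM_\tau=\cM_{\tau,0}$ and $P=(1-u)(1-v)$.

\begin{corollary}\label{cor:fullflags}
Suppose that at least one flag is full, and let $\gamma\in\Gn$ have order $m>1$. For any weights,
\[
\nIE(\cM_\tau)_{\kappa_\gamma}=\sum_{k\geq1}\Big(\prod_{j=1}^{k-1}(jm-1)\Big)P^{g(k-1)}\sum_{\{\tau_1,\dots,\tau_k\}}\prod_{j=1}^k\nIE(\cM_{\tau_j}^\gamma)^{\Gamma_{n_j}}.
\]
The inner sum is over the unordered decompositions of $\tau$ into $k$ types of the same slope whose ranks $n_j$ are divisible by $m$.
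\end{corollary}

The term $k=1$ is the contribution of $\gamma$ to the stringy polynomial. The other terms are the correction coming from the walls.

\begin{proof}
Take $U_c=\C$ for the labels with eigenvalue zero and $U_c=0$ for the others. All our spaces are then graded by types. Write $[\WW]=\sum_\tau E(\WW_\tau)x^\tau$, and work modulo the types having a multiplicity greater than one at the point where the flag is full. In this quotient $[\Sym\WW]=\exp[\WW]$, and so $[\Lie\WW]=-\log(1-[\WW])$.

By Remark~\ref{rem:noB}, taking $G$-invariants divides the series of $\tVV$ and of $\Lie(\tVV)$ by $m$. With $w=[\tVV^G]$, Theorem~\ref{thm:main2} becomes $\log(1-[\VV])=\frac1m\log(1-mw)$. Therefore
\[
[\VV]=1-(1-mw)^{1/m}=\sum_{k\geq1}\Big(\prod_{j=1}^{k-1}(jm-1)\Big)\frac{w^k}{k!}.
\]
Take the coefficient of $x^\tau$, and use \eqref{eq:GLSL}, Theorem~\ref{thm:main3}(2) and Remark~\ref{rem:noB}.
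\end{proof}

In the examples all flags are full, and $|D|$ does not count a point added for Assumption~\ref{assump}.

\begin{example}
Let $\gamma$ have order $n$. There are $(n!)^{|D|}$ types $\tilde\tau$ over $\tau$, each with moduli space $T^*\Pic^d(\tilde X)$, and $\tilde X$ has genus $n(g-1)+1$. Hence
\[
\nIE(\cM)_{\kappa_\gamma}=\nIE(\cM^\gamma)^{\Gn}=\tfrac1n(n!)^{|D|}P^{(n-1)(g-1)}.
\]
For $n$ prime and arbitrary weights, the variant part of $IE(\cM)$ is therefore
\[
\frac{n^{2g}-1}{n}(n!)^{|D|}(uv)^{\dim\cM/2}P^{(n-1)(g-1)}.
\]
This is the polynomial obtained in \cite{GO} for $n=2,3$ and generic weights.
\end{example}

\begin{example}
Let $n=4$, and suppose that $\tau$ has exactly one decomposition into two types of rank two and the same slope. Only the $2^{2g}-1$ elements of order two give a correction, and
\[
IE(\cM)-IE_{\mathrm{st}}(\cM/\Gamma_4)=(2^{2g}-1)\,4^{|D|-1}(uv)^{15(g-1)+6|D|}P^{3g-2}.
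\]
\end{example}

\begin{example}
Let $n$ be composite, with smallest prime factor $m$. Take $d=0$ and $\alpha_i(p)=(i-1)/n$ at every point. There is a subset of $\{1,\dots,n\}$ with $m$ elements which is invariant under $i\mapsto n+1-i$. With $d'=0$ it defines a wall of rank $m$, so \eqref{eq:TMS} fails for these weights. Thus, for $n\geq2$, topological mirror symmetry in intersection cohomology holds for all degrees and all weights if and only if $n$ is prime.
\end{example}

\end{document}
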